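\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\divisor}{div}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\fa}{\mathfrak{a}}
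\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title[Seshadri constants, jets, and projective space]{Seshadri constants, jets,
and projective space:\\elementary proofs in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Murayama proved that two results on Seshadri constants remain true in
  characteristic $p$: Demailly's jet separation criterion for adjoint bundles,
  and the Bauer--Szemberg characterization of projective space. We give short
  proofs of both from textbook facts. The first uses Serre duality, Serre
  vanishing, and the $p$th power map. In the second, we read off a hyperplane
  from a relation among three anti-canonical sections, and need neither
  rational curves nor a contraction morphism. We also give a short proof of
  Murayama's criterion in terms of Frobenius--Seshadri constants.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
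Fix a closed point $x$ on a smooth projective variety $X$, and write
$\mu\colon Y \to X$ for the blow-up at $x$ and $E$ for its exceptional divisor.
The \textsl{Seshadri constant} \cite[\S6]{Dem92} of an ample line bundle $L$ at
$x$ is the nef threshold
\begin{equation}\label{eq:seshadri}
  \varepsilon(L;x) \coloneqq
  \sup\{t \ge 0 \mid \mu^*L(-tE)\ \text{is nef}\}.
\end{equation}
A line bundle $M$ \textsl{separates $\ell$-jets at $x$} if every element of
$M/\fm_x^{\ell+1}M$ comes from a global section. In characteristic zero,
vanishing theorems turn lower bounds for $\varepsilon(L;x)$ into jet separation
for $\omega_X \otimes L$ \cite[Prop.\ 6.8]{Dem92}. Those vanishing theorems fail
in characteristic $p$, but Murayama showed that the conclusion survives. The case
$\ell = 0$ is due to Musta\c{t}\u{a} and Schwede \cite{MS14}.

\begin{thmA}[{\cite[Thm.\ A]{Mur18}}]
  Over an algebraically closed field of characteristic $p>0$, consider a smooth
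  projective $n$-fold $X$, a closed point $x \in X$, and an integer
  $\ell \ge 0$. For every ample line bundle $L$ with
  $\varepsilon(L;x) > n+\ell$, the bundle $\omega_X \otimes L$ separates
  $\ell$-jets at $x$.
\end{thmA}

From this he deduced the positive characteristic case of a theorem of Bauer and
Szemberg \cite[Thm.\ 2]{BS09}.

\begin{thmB}[{\cite[Thm.\ B]{Mur18}}]
  Over an algebraically closed field of characteristic $p>0$, a smooth Fano
  $n$-fold $X$ satisfying $\varepsilon(\omega_X^{-1};x) \ge n+1$ at some closed
  point $x$ is isomorphic to $\PP^n$.
\end{thmB}

The aim of this note is to prove these two theorems by elementary means.

The proof of Theorem A in \cite{Mur18} develops a theory of higher
Frobenius--Seshadri constants, compares them with $\varepsilon(L;x)$, and then
applies the trace of Frobenius. The generalization in \cite{Mur24} takes the same
route. We work directly with \eqref{eq:seshadri}, and replace these steps by
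one commutative square of cohomology groups on $Y$ and $E$.

The larger saving is in Theorem B. The earlier proofs that we know of rest either
on the theory of rational curves, through Mori's characterization of $\PP^n$
\cite{Mur18,Mur19}, or on constructing and analyzing a contraction of $Y$
\cite{Zhu17}; see \S\ref{s:comparison}. We keep the first step of Bauer and
Szemberg, which shows that a jet bundle is trivial, but draw a different
conclusion from it: with $d = n+1$, a section of $\omega_X^{-m}$ is
\emph{determined} by its $md$-jet at any one point. Hence the anti-canonical
sections $a,b,c$ whose $d$-jets at $x$ are $u_1^d$, $u_1^{d-1}u_2$, $u_2^d$ in
local coordinates obey the same relation as these monomials:
\[
  b^d = a^{d-1}c.
\]
This forces $\divisor(a) = dH$ for a prime divisor $H$. Comparing sections with
jets once more shows that the section ring of $H$ is a polynomial ring.

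The intermediate result through which \cite{Mur18} reaches Theorem A is not needed
here. As it is of independent interest, we include a short proof of it too. The
constant $\varepsilon_F^\ell$ is recalled in Definition \ref{def:fs}.

\begin{thmC}[{\cite[Thm.\ C]{Mur18}}]
  Theorem A remains true when the hypothesis $\varepsilon(L;x) > n+\ell$ is
  replaced by $\varepsilon_F^\ell(L;x) > \ell+1$.
\end{thmC}

\subsection*{Outline}
Standard facts about the blow-up are collected in \S\ref{s:defs}. Theorems A and C
are proved, independently of each other, in \S\ref{s:adjoint}. Theorem B is
deduced from Theorem A in \S\ref{s:charpn}. No result of \cite{Mur18} is assumed.

\subsection*{Notation}
The ground field $k$ is algebraically closed of characteristic $p > 0$. Varieties
are integral and of positive dimension, and points are closed. Throughout, $X$ is a
smooth projective variety of dimension $n$ with canonical bundle $\omega_X$; it is
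\textsl{Fano} when $\omega_X^{-1}$ is ample. The ideal sheaf of a point $y$ is
$\fm_y$. The \textsl{$r$-jet at $y$} of a section of a line bundle $M$ is its
class in $M/\fm_y^{r+1}M$.

\section{Definitions and preliminaries}\label{s:defs}
\subsection{The blow-up at a point}\label{s:blowup}
With $\mu\colon Y \to X$ as above, we have $E \simeq \PP^{n-1}$ and
$\omega_Y \simeq \mu^*\omega_X((n-1)E)$. Let $L$ be an ample line bundle on $X$.
We use three standard facts.
\begin{enumerate}[label=$(\alph*)$,ref=\ensuremath{\alph*}]
  \item\label{fact:homog} For $m \ge 1$, we have
    $\varepsilon(L^m;x) = m\,\varepsilon(L;x)$. This is immediate from
    \eqref{eq:seshadri}.
  \item\label{fact:ample} The class $\mu^*L(-tE)$ is ample for
    $0 < t < \varepsilon(L;x)$. Indeed, it is ample for small $t>0$ because $-E$
    is $\mu$-ample, and the sum of an ample class and a nef class is ample
    \cite[Cor.\ 1.4.10]{Laz04}.
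  \item\label{fact:leading} For a line bundle $M$ on $X$ and $j \ge 0$,
    restriction of global sections of $\mu^*M(-jE)$ to $E$ is identified with
    the natural map
    \[
      H^0(X,\fm_x^jM) \longrightarrow \fm_x^jM/\fm_x^{j+1}M.
    \]
\end{enumerate}
Both \eqref{eq:seshadri} and a description by jets serve as definitions of
$\varepsilon(L;x)$ in \cite{Mur18}. They agree by \cite[Thm.\ 5.1.17]{Laz04}.

\subsection{Frobenius--Seshadri constants}
The next definition is needed only for Theorem C. For $q = p^e$ and an ideal sheaf
$\fa$, write $\fa^{[q]}$ for the ideal generated by the $q$th powers of local
sections of $\fa$.

\begin{definition}[{\cite{MS14,Mur18}}]\label{def:fs}
  The constant $\varepsilon_F^\ell(L;x)$ is the supremum of
  $(\ell+1)(q-1)/m$ over those $m \ge 1$ and $q = p^e$ for which $H^0(X,L^m)$
  maps onto $L^m/(\fm_x^{\ell+1})^{[q]}L^m$.
\end{definition}

\section{Seshadri constants and adjoint bundles}\label{s:adjoint}
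In characteristic zero, the following lemma is a consequence of Kodaira vanishing
for $H^1(Y,\omega_Y \otimes A)$. In characteristic $p$ we do not try to show that
this group vanishes, only that the connecting map into it does.

\begin{lemma}\label{lem:lift}
  Let $Y$ be a smooth projective $n$-fold, let $E \subset Y$ be a divisor
  isomorphic to $\PP^{n-1}$, and let $A$ be an ample line bundle on $Y$. Then
  every section of $(\omega_Y \otimes A(E))|_E$ extends to $Y$.
\end{lemma}
\begin{proof}
  For $q = p^e$, raising local sections to the $q$th power gives a commutative
  square of abelian groups
  \[
    \begin{tikzcd}
      H^{n-1}(Y,A^{-1}) \rar{\rho}\dar & H^{n-1}(E,A^{-1}|_E)\dar{\varphi}\\
      H^{n-1}(Y,A^{-q}) \rar & H^{n-1}(E,A^{-q}|_E).
    \end{tikzcd}
  \]
  The lower left group is Serre dual to $H^1(Y,\omega_Y \otimes A^q)$, so it is
  zero for $q \gg 0$ by Serre vanishing. The map $\varphi$ is injective. Indeed,
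  for $n \ge 2$ the top \v{C}ech cohomology of a line bundle on $\PP^{n-1}$ has as
  a basis the Laurent monomials $z^\alpha$ of the appropriate degree with all
  exponents negative \cite[Thm.\ III.5.1]{Har77}, and
  $\varphi(\sum c_\alpha z^\alpha) = \sum c_\alpha^q z^{q\alpha}$. For $n=1$, it
  is the $q$th power map of $k$.

  Therefore $\rho = 0$, which means that
  $H^{n-1}(Y,A^{-1}(-E)) \to H^{n-1}(Y,A^{-1})$ is surjective. Its Serre dual
  \[
    H^1(Y,\omega_Y \otimes A) \longrightarrow H^1(Y,\omega_Y \otimes A(E))
  \]
  is then injective. The lemma now follows from the long exact sequence of
  \[
    0 \longrightarrow \omega_Y \otimes A \longrightarrow \omega_Y \otimes A(E)
    \longrightarrow (\omega_Y \otimes A(E))|_E \longrightarrow 0.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem A]
  Put $M = \omega_X \otimes L$, and let $0 \le j \le \ell$. The line bundle
  $A = \mu^*L(-(n+j)E)$ is ample by \S\ref{s:blowup}$(\ref{fact:ample})$, and
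  $\omega_Y \otimes A(E) \simeq \mu^*M(-jE)$. By Lemma \ref{lem:lift} and
  \S\ref{s:blowup}$(\ref{fact:leading})$, the space $H^0(X,\fm_x^jM)$ maps onto
  $\fm_x^jM/\fm_x^{j+1}M$. We can thus match a given $\ell$-jet by a global
  section one degree at a time, for $j = 0,1,\ldots,\ell$.
\end{proof}

\begin{remark}
  Passing to the blow-up is the usual approach in characteristic zero
  \cite[Prop.\ 5.1.19]{Laz04}. Playing injectivity of Frobenius against Serre
  vanishing is the method of Mehta and Ramanathan \cite{MR85}, and Lemma
  \ref{lem:lift} is in substance a special case of Schwede's extension theorem
  \cite[Prop.\ 5.3]{Sch14}, proved here in dual form. The closest application we
  know of is in \cite[\S2.2]{Zhu17}, where Zhuang lifts Frobenius splittings from
  $E$ to show that certain blow-ups of log Fano varieties are globally
  $F$-regular.
\end{remark}

For Theorem C, and only there, we use the trace map
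$F^e_*\omega_X \to \omega_X$ of the $e$th iterate of the absolute Frobenius $F$.
It is an $\cO_X$-linear surjection because $X$ is smooth \cite[\S1.3]{BK05}. We
apply it as in \cite[Thm.\ 3.1]{MS14} and \cite{Mur18}. Those proofs let $e$ tend
to infinity, which requires a double induction to propagate Frobenius jets to
powers of $L$ \cite[Lem.\ 2.4]{Mur18}. We instead keep $e$ fixed and descend on
the power of $L$.

\begin{proof}[Proof of Theorem C]
  Put $\fa = \fm_x^{\ell+1}$. By hypothesis, there are $q = p^e$ and
  $1 \le m < q-1$ such that $H^0(X,L^m)$ maps onto $L^m/\fa^{[q]}L^m$. We show by
  descending induction that $\omega_X \otimes L^i$ separates $\ell$-jets at $x$
  for all $i \ge 1$. For $i \gg 0$, this is Serre vanishing.

  Suppose it holds for all exponents greater than $i$. Since $qi-m > i$, some
  section of $\omega_X \otimes L^{qi-m}$ is nonzero at $x$. Its products with
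  sections of $L^m$ give every element of $\omega_X \otimes L^{qi}$ modulo
  $\fa^{[q]}$. In other words, $H^0(X,\sG)$ maps onto $\sG/\fa\sG$ for
  \[
    \sG = F^e_*(\omega_X \otimes L^{qi}) \simeq (F^e_*\omega_X) \otimes L^i.
  \]
  As $\sG/\fa\sG$ is supported at a point, this property passes to quotients of
  $\sG$. The trace map exhibits $\omega_X \otimes L^i$ as such a quotient.
\end{proof}

\section{The characterization of projective space}\label{s:charpn}
\subsection{Comparison with earlier proofs}\label{s:comparison}
Bauer and Szemberg \cite[Thm.\ 1.7]{BS09}, building on Di Rocco and Sommese
\cite{DRS01}, observe that the bundle of $(n+1)$-jets of $\omega_X^{-1}$ has
trivial determinant and is globally generated at $x$, hence is trivial. They
deduce that $T_X$ is ample on every rational curve, and conclude by Mori's theorem
\cite[Thm.\ V.3.2]{Kol96}, whose proof needs bend and break and the deformation
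theory of rational curves. This is also the argument of \cite[\S4]{Mur18} and
\cite[Ch.\ 3]{Mur19}. The determinant argument in Proposition \ref{prop:jets}
below is theirs. Our contribution is to use it for several line bundles, and to
construct $\cO(1)$ from the resulting uniqueness of sections. For a related
characterization of Veronese embeddings by their osculating spaces, see
\cite{FKPT85}.

A second approach is due to Liu and Zhuang \cite{LZ18} in characteristic zero and
to Zhuang \cite{Zhu17} in characteristic $p$. They prove that the class at the nef
threshold on $Y$ is semiample, exclude the possibility that the associated
contraction is birational, and identify it with a $\PP^1$-bundle over $\PP^{n-1}$.
Semiampleness comes from the basepoint-free theorem in characteristic zero, and
from global $F$-regularity and a study of base loci of adjoint divisors in
characteristic $p$. This gives more than Theorem B: the variety may be singular,
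and $\varepsilon(\omega_X^{-1};x) > n$ is enough. We do not reprove these
extensions.

\subsection{Proof of Theorem B}
Let $\sI$ be the ideal of the diagonal in $X \times X$, and let $\pi_1,\pi_2$ be
the projections. The \textsl{bundle of $r$-jets} of a line bundle $M$ is
$\sP^r(M) = \pi_{1*}(\pi_2^*M \otimes \cO_{X\times X}/\sI^{r+1})$. The following
holds in every characteristic \cite[\S16]{EGA}. The sheaf $\sP^r(M)$ is locally
free of rank $N = \binom{n+r}{n}$, with fiber $M/\fm_y^{r+1}M$ at $y$. A section
$s$ of $M$ gives a section $j^rs$ of $\sP^r(M)$ whose value at each point is the
$r$-jet of $s$ there, and the $\cO_X$-linear projection $\sP^r(M) \to M$ sends
$j^rs$ to $s$. Finally, the powers of $\sI$ filter $\sP^r(M)$ with quotients
$\Sym^i\Omega_X \otimes M$ for $0 \le i \le r$.

Since $\det\Sym^i\Omega_X \simeq \omega_X^{\binom{n+i-1}{n}}$ and
$\sum_{i=0}^r \binom{n+i-1}{n} = \binom{n+r}{n+1} = \frac{rN}{n+1}$, this
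filtration gives the well-known formula
\begin{equation}\label{eq:det}
  \bigl(\det\sP^r(M)\bigr)^{n+1} \simeq
  \bigl(M^{n+1} \otimes \omega_X^r\bigr)^N.
\end{equation}

\begin{proposition}\label{prop:jets}
  Assume that $X$ is Fano and that $\varepsilon(\omega_X^{-1};x) \ge n+1$. Let
  $M$ be a line bundle and $r \ge 0$ an integer with
  $M^{n+1} \simeq \omega_X^{-r}$. Then the map
  \[
    H^0(X,M) \longrightarrow M/\fm_y^{r+1}M
  \]
  is bijective for every point $y \in X$.
\end{proposition}
\begin{proof}
  The line bundle $L = M \otimes \omega_X^{-1}$ satisfies
  $L^{n+1} \simeq \omega_X^{-(n+r+1)}$. It is therefore ample, and
  $\varepsilon(L;x) \ge n+r+1$ by \S\ref{s:blowup}$(\ref{fact:homog})$. Theorem A
  provides $s_1,\ldots,s_N \in H^0(X,M)$ whose $r$-jets at $x$ form a basis of
  $M/\fm_x^{r+1}M$. Their Wronskian $W = j^rs_1 \wedge \cdots \wedge j^rs_N$ is
  nonzero at $x$. By \eqref{eq:det}, $W^{n+1}$ is a section of a trivial line
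  bundle, so $W$ vanishes nowhere. Thus the $j^rs_i$ form a global frame of
  $\sP^r(M)$.

  Given $s \in H^0(X,M)$, we may now write $j^rs = \sum c_i\,j^rs_i$ with
  $c_i \in H^0(X,\cO_X) = k$. Projecting to $M$ gives $s = \sum c_is_i$. So the
  $s_i$ span $H^0(X,M)$, and their images form a basis of $M/\fm_y^{r+1}M$ for
  every $y$.
\end{proof}

\begin{proof}[Proof of Theorem B]
  A smooth Fano curve has genus zero, so we may assume $n \ge 2$. Put $d = n+1$,
  and let $u_1,\ldots,u_n$ be a regular system of parameters at $x$.

  We first find a $d$th root of $\omega_X^{-1}$. Trivialize $\omega_X^{-1}$, and
  hence its powers, near $x$. Proposition \ref{prop:jets} with
  $(M,r) = (\omega_X^{-1},d)$ gives $a,b,c \in H^0(X,\omega_X^{-1})$ such that
  \[
    a \equiv u_1^d, \qquad b \equiv u_1^{d-1}u_2, \qquad c \equiv u_2^d
    \pmod{\fm_x^{d+1}}.
  \]
  The sections $b^d$ and $a^{d-1}c$ of $\omega_X^{-d}$ have the same $d^2$-jet at
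  $x$, so they are equal by the proposition with $(M,r) = (\omega_X^{-d},d^2)$.
  That is,
  \[
    (b/a)^d = c/a.
  \]
  The rational function $b/a$ is not constant, since $a$ and $b$ have linearly
  independent jets. It therefore has a pole along some prime divisor $H$, and
  \[
    \ord_H(a) = \ord_H(c) - d \cdot \ord_H(b/a) \ge d.
  \]
  Write $\divisor(a) = dH + G$ with $G \ge 0$. At a point
  $y \in H \cap \Supp G$, the nonzero section $a$ would have zero $d$-jet, which
  the proposition forbids. Hence $H$ and $\Supp G$ are disjoint. But on a smooth
  projective variety of dimension at least two, an effective ample divisor has
  connected support \cite[Cor.\ III.7.9]{Har77}. So $G = 0$, and
  $\omega_X^{-1} \simeq \cO_X(dH)$. In particular, $H$ is ample.

  The proposition now applies to $(\cO_X(rH),r)$ for every $r \ge 0$. Taking
  $r=1$, choose $h_0,\ldots,h_n \in H^0(X,\cO_X(H))$ with $h_0(x) \ne 0$ and
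  $h_i/h_0 \equiv u_i \pmod{\fm_x^2}$ for $1 \le i \le n$. The functions $h_i/h_0$
  are again a regular system of parameters, so the monomials of degree at most
  $r$ in them form a basis of $\cO_X/\fm_x^{r+1}$. By the proposition, the
  monomials of degree $r$ in $h_0,\ldots,h_n$ then form a basis of
  $H^0(X,\cO_X(rH))$. We conclude that
  \[
    X \simeq \Proj \bigoplus_{r \ge 0} H^0(X,\cO_X(rH))
    = \Proj k[h_0,\ldots,h_n] = \PP^n.\qedhere
  \]
\end{proof}

\begin{remark}
  The last paragraph stands in for the Kobayashi--Ochiai theorem \cite{KO73} and
  its positive characteristic version \cite{KK00}, neither of which is used.
  The characteristic enters the proof of Theorem B only through Lemma
  \ref{lem:lift}. Replacing that lemma by Kodaira vanishing gives a proof of
  \cite[Thm.\ 2]{BS09} in characteristic zero that likewise avoids Mori's theorem.
\end{remark}

\end{document}
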